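\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CB}{\overline{\mathbb{C}}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\der}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\om}{\Omega}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Lipschitz stable recovery of piecewise constant Lam\'e coefficients and conductivities on unknown meshes from one boundary measurement}
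\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study isotropic elasticity tensors and conductivities that are constant on the cells of an unknown simplicial mesh in $\RR^n$, $n\ge2$. Given only ellipticity bounds and a lower bound on the inradius of the cells, we show that the coefficients, measured in $L^1$, depend Lipschitz continuously on the local Dirichlet-to-Neumann map. No condition is placed on the sign or the size of the jumps. If no interface reaches the measured patch, one generic boundary displacement and finitely many moments of the resulting traction suffice.
\end{abstract}

\noindent\textbf{keywords: }Inverse boundary value problem, Lam\'e system, conductivity equation, unknown polyhedral partition, single measurement, Lipschitz stability

\section{Introduction}

Many bodies examined in nondestructive testing and in geophysics consist of finitely many homogeneous pieces. One would like to find both the pieces and their material constants from experiments on a small part of the surface.

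The mathematical model is the Dirichlet problem
\begin{equation}\label{bvp}
\dive(\CC\nabla u)=0\ \text{ in }\om,\qquad u=\psi\ \text{ on }\der\om,
\end{equation}
where $\om\subset\RR^n$ is a bounded domain and $\CC$ is either an isotropic elasticity tensor or a scalar conductivity. The experiments available on an open set $\Sigma\subset\der\om$ are described by the local Dirichlet-to-Neumann map $\Lambda_\CC$. It sends a datum $\psi$ supported in $\Sigma$ to the traction, or the current, on $\Sigma$.

Smoothness assumptions alone give no better than logarithmic stability for the conductivity \cite{A,Ma}. The known estimates for inclusions of general shape are also logarithmic, see \cite{AdCMR}. Alessandrini and Vessella \cite{AV} showed that stability becomes Lipschitz when the conductivity is constant on the cells of a \emph{known} partition. For the Lam\'e system this was proved by Beretta, Francini and Vessella \cite{BFV} for flat interfaces, and by Beretta, Francini, Morassi, Rosset and Vessella \cite{BFMRV} for $C^{1,\alpha}$ interfaces.

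In practice the partition is seldom known, and it is natural to ask whether Lipschitz stability survives when it is only known to be polyhedral. For the zero order coefficient of the Helmholtz equation, tetrahedral partitions were treated in \cite{BdHFV}. For a coefficient in the principal part, the Lipschitz estimates we know of concern inclusions in a known background. Polygonal and polyhedral conductivity inclusions are treated in \cite{BF,ABFV}, see also \cite{AAS}. In the plane, Hanke \cite{H} needs only two measurements, and Dai \cite{D} recovers a polygon together with its conductivity from the Dirichlet-to-Neumann map. For the Lam\'e system, one polyhedral inclusion is treated in \cite{ABF+} under a monotonicity condition on the jump.

Three recent general results are also close to ours. C\^arstea \cite{C} deduces H\"older stability from uniqueness for analytic finite dimensional models. In \cite{S1}, uniqueness from one measurement is obtained for piecewise polynomial conductivities, including piecewise constant ones on unknown polygonal partitions. In \cite{S2}, one random measurement gives Lipschitz stability for finite dimensional $C^1$ models of $W^{2,\infty}$ conductivities.

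We answer the question for arbitrary conforming simplicial meshes whose cells contain a ball of a given radius. We prove that
\[
\|\CC-\CB\|_{L^1(\om)}\le C\|\Lambda_\CC-\Lambda_{\CB}\|_\star .
\]
The vertices, the number of cells, the way they are connected and the material constants are all unknown. Any number of materials may meet along an edge. Jumps may have either sign, and may be arbitrarily small or zero, so the homogeneous regions can be nonconvex or nested. If no interface reaches the patch, the right hand side can be replaced by finitely many numbers measured in a single experiment. The constant $C$ comes from a compactness argument. Unlike the constructive proofs in \cite{AV,BFMRV,ABF+}, ours gives no bound for it.

There are two obstacles. First, gradients of solutions are singular where several materials meet. Second, very different meshes can carry the same coefficient, or nearly the same one. The differential of the forward map with respect to vertices and material constants is therefore not injective, and arguments based on the inverse function theorem, as in \cite{AAS}, do not apply.

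Our proof uses the scheme of \cite{BFMRV}, which goes back to \cite{AV,BFV}. One propagates the smallness of the difference of two Green functions in each variable separately. One then compares them with biphase fundamental solutions near an interface, identifies the next material, and crosses the interface by the transmission conditions. We carry out this scheme along an analytic arc of pairs of media, with ``small'' meaning ``vanishing to order $m$ in the parameter of the arc''. Unique continuation loses nothing in this scale, and the edges never have to be approached. A geometric lemma shows that the edges carry a negligible part of $\|\CC-\CB\|_{L^1}$. The curve selection lemma then gives the Lipschitz estimate.

Testing an inequality on arcs is a classical device in singularity theory \cite{LT}. Real analytic geometry is applied to stability estimates in \cite{C}, and the use of one generic datum follows \cite{S1,S2}.

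\section{Main result}

\subsection{Notation and main definitions}

Let $n\ge2$. We write $x=(x',x_n)$ and $\RR^n_\pm=\{\pm x_n>0\}$. The open ball of center $x$ and radius $r$ is $B_r(x)$, and $B_r=B_r(0)$, $B_r^\pm=B_r\cap\RR^n_\pm$. The Euclidean product of matrices is $A:A'$. Positive constants $C,c$ may change at each occurrence.

Fix $\alpha_0\in(0,1]$ and $\beta_0\in(0,2]$. We treat two cases together.
\begin{itemize}
\item[(E)] The function $u$ has values in $\RR^n$. An \emph{isotropic tensor} is a map $\CC A=\lambda(\operatorname{tr}A)I+\mu(A+A^T)$, with norm $|\CC|=\max\{|\lambda|,|\mu|\}$. The set $\cK$ is defined by $\alpha_0\le\mu\le\alpha_0^{-1}$, $\lambda\le\alpha_0^{-1}$, $2\mu+n\lambda\ge\beta_0$.
\item[(C)] The function $u$ is scalar. An isotropic tensor is a map $\CC A=\gamma A$, with $|\CC|=|\gamma|$. The set $\cK$ is defined by $\alpha_0\le\gamma\le\alpha_0^{-1}$.
\end{itemize}
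By Korn's inequality, every measurable $\CC$ with values in $\cK$ satisfies
\begin{equation}\label{coer}
\int\CC\nabla v:\nabla v\ge c\int|\nabla v|^2,\qquad v\in C_c^\infty(\RR^n).
\end{equation}
This remains true after a small $L^\infty$ perturbation of $\CC$, isotropic or not. For an open set $U$, let $\cD(U)$ be the space of smooth matrix fields, of the same size as $\nabla u$, with compact support in $U$.

\begin{definition}[Regular mesh]
Let $P$ be the closure of a bounded Lipschitz polyhedral domain. An $r_0$-regular mesh of $P$ is a finite family of closed $n$-simplices with union $P$, such that each contains a ball of radius $r_0$ and any two are disjoint or intersect in a common face. Faces of dimension $n-1$ are called facets.
\end{definition}

\begin{definition}[Local Dirichlet-to-Neumann map]
For $\psi,\phi\in H^{1/2}(\der\om)$ supported in $\Sigma$, set
\[
\langle\Lambda_\CC\psi,\phi\rangle=\int_\om\CC\nabla u:\nabla v,
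\]
where $u$ solves \eqref{bvp} and $v\in H^1(\om)$ has trace $\phi$. We write $\|\cdot\|_\star$ for the norm of such a bilinear form.
\end{definition}

If $u,\ov u$ are solutions for $\CC,\CB$ with traces $\psi,\ov\psi$ supported in $\Sigma$, the symmetry of these forms gives Alessandrini's identity
\begin{equation}\label{aless}
\langle(\Lambda_\CC-\Lambda_{\CB})\psi,\ov\psi\rangle=\int_\om(\CC-\CB)\nabla u:\nabla\ov u .
\end{equation}

\subsection{A priori assumptions and statement of the main result}

\noindent\textbf{(A1)} The set $\om$ is a bounded Lipschitz domain, and $\Sigma\subset\der\om$ is nonempty and relatively open. The set $P$ is the closure of a Lipschitz polyhedral domain, and either $P=\ov\om$ or $P\subset\om$.

\medskip
\noindent\textbf{(A2)} The tensor $\CC$ has values in $\cK$ and is constant in the interior of each simplex of some $r_0$-regular mesh of $P$. In $\RR^n\setminus P$ it equals a fixed $\CC_*\in\cK$.

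\medskip
If $P=\ov\om$, the whole body is unknown and $\CC_*$ is only an auxiliary extension. If $P\subset\om$, then $\CC_*$ is a known background. We call $n,\om,\Sigma,P,r_0,\alpha_0,\beta_0,\CC_*$ the \emph{a priori data}.

\begin{theo}\label{thmA}
Assume \textbf{(A1)}. There is $C$, depending only on the a priori data, such that
\[
\|\CC-\CB\|_{L^1(\om)}\le C\|\Lambda_\CC-\Lambda_{\CB}\|_\star
\]
for all $\CC,\CB$ satisfying \textbf{(A2)}, each with its own mesh.
\end{theo}

For the single measurement result we fix a ball $B'$ centered on $\Sigma$, with $B'\cap\der\om\subset\Sigma$, and add the following condition.

\medskip
\noindent\textbf{(A3)} If $P\subset\om$, then $B'\cap P=\emptyset$. If $P=\ov\om$, then $B'\cap\om$ is a half ball contained in one simplex of the mesh.

\medskip
Let $B$ be the concentric ball of half the radius. Let $X$ be the closure in $H^{1/2}(\der\om)$ of the traces of functions in $C_c^\infty(B)$. Fix $\psi_1,\psi_2,\ldots\in X$ with dense span and $\sum_i\|\psi_i\|<\infty$. Put
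\[
\psi_\xi=\sum_i\xi_i\psi_i,\qquad \xi\in[-1,1]^{\mathbb N},
\]
and give the cube $[-1,1]^{\mathbb N}$ the product of the uniform probability measures.

\begin{theo}\label{thmB}
Assume \textbf{(A1)}. For almost every $\xi$ there are $C$ and $M$ such that
\begin{equation}\label{single}
\|\CC-\CB\|_{L^1(\om)}\le C\max_{i\le M}\big|\langle(\Lambda_\CC-\Lambda_{\CB})\psi_\xi,\psi_i\rangle\big|
\end{equation}
for all $\CC,\CB$ satisfying \textbf{(A2)} and \textbf{(A3)}, each with its own mesh. The numbers $C,M$ depend only on the a priori data, $B'$, $(\psi_i)$ and $\xi$.
\end{theo}

The $L^1$ norm also locates the interfaces. Let $\mathcal J(\CC)$ be the union of the facets, not contained in $\der\om$, across which $\CC$ jumps.

\begin{cor}\label{corH}
Let $\varepsilon$ be the norm on the right in Theorem \ref{thmA}, or the maximum in \eqref{single}, under the respective assumptions. If $x$ lies on a facet of $\mathcal J(\CC)$ with jump $\JJ$, then
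\[
|\JJ|\min\{1,\dist(x,\mathcal J(\CB))\}\le C\varepsilon .
\]
In particular, if $\mathcal J(\CC)$ and $\mathcal J(\CB)$ are nonempty and all their jumps have norm at least $\kappa$, their Hausdorff distance is at most $C\varepsilon/\kappa$.
\end{cor}

\begin{rem}
Lipschitz stability fails without $r_0$. In case (C), let $\gamma=1+\chi_{y+sT}$, where $T$ is a fixed simplex. By the small volume expansion \cite{AK}, $\Lambda_\gamma=\Lambda_1+s^nL(y)+O(s^{n+1})$, with $L$ smooth in $y$. Two disjoint copies of $sT$ at distance comparable to $s$ thus give data that differ by $O(s^{n+1})$, while the $L^1$ distance is $2s^n|T|$.
\end{rem}

\subsection{Some basic properties}

\subsubsection{Regular meshes}

An $r_0$-regular mesh has at most $|P|/|B_{r_0}|$ simplices, so only finitely many combinatorial types occur. For a given type, let $a$ be the list of the vertex positions and of the values of the tensor on the simplices. Let $\cA$ be the set of those $a$ which define a tensor $\CC_a$ satisfying \textbf{(A2)}, and also \textbf{(A3)} whenever that is assumed. A bar always refers to a second type.

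We use several times that any two points of $P$ are joined in $P$ by a path of length at most $C$ times their distance. Hence a continuous piecewise affine function on $P$ has Lipschitz constant at most $C$ times the supremum of its gradient. This applies to the nodal functions $\theta_v$, which are affine on each simplex, equal to $1$ at the vertex $v$ and to $0$ at the other vertices. They satisfy $|\nabla\theta_v|\le1/(2r_0)$.

\begin{lem}\label{compact}
The set $\cA$ is compact and semialgebraic. The function $\delta(a,\ov a)=\|\CC_a-\CB_{\ov a}\|_{L^1}$ is continuous and semialgebraic on $\cA\times\ov\cA$.
\end{lem}

\begin{proof}
The set $\cA$ is bounded. It is defined by a first order formula over $\RR$, so it is semialgebraic by the Tarski--Seidenberg theorem. Let $a_k\in\cA$ converge to $a$. The simplicial maps from the mesh of $a_1$ to the mesh of $a_k$ are uniformly bi-Lipschitz maps of $P$ onto $P$. So is their limit, and hence $a$ defines a mesh of the same type. The other conditions are closed.

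We have $\delta=\sum_{T,\ov T}|\CC_T-\CB_{\ov T}|\,|T\cap\ov T|$, where $T,\ov T$ run over the simplices of the two meshes. This is continuous. Split the parameters into finitely many semialgebraic sets according to which facet hyperplanes meet at the vertices of the polytope $T\cap\ov T$. On each set these vertices are rational functions of the parameters. Barycentric subdivision then writes $|T\cap\ov T|$ as a sum of absolute values of rational functions.
\end{proof}

We shall modify deformations locally by means of the following observation. Suppose that $\Phi-\mathrm{id}$ and $\Phi'-\mathrm{id}$ have small Lipschitz constants on $\RR^n$, and that $\Phi=\Phi'$ outside an open set $O$. Both maps are bijections, so
\begin{equation}\label{mod1}
\Phi(O)=\Phi'(O).
\end{equation}
Suppose in addition that $O=B_\rho$, and that both maps send $O\cap\{x_n=0\}$ into a hyperplane $\{y_n=\ell(y')\}$ of small slope. The function $y_n-\ell(y')$ increases along the image of each vertical line, so
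\begin{equation}\label{mod2}
\Phi(B_\rho^\pm)=\Phi'(B_\rho^\pm).
\end{equation}

\begin{lem}\label{deform}
Assume \textbf{(A3)} and let $a^0\in\cA$. There are maps $\Phi_a$, with $\Phi_a-\mathrm{id}\in W^{1,\infty}(\RR^n)$ linear in $a-a^0$, such that the following holds for $a\in\cA$ near $a^0$. The map $\Phi_a$ sends each simplex of $a^0$ onto the corresponding simplex of $a$, sends $\om$ onto $\om$, and fixes $\ov B$ pointwise.

Moreover, $a\mapsto\Lambda_{\CC_a}\in\mathcal L(X,X^*)$ is, near $a^0$, the restriction to $\cA$ of a real analytic map.
\end{lem}

\begin{proof}
Extend the nodal functions of $a^0$ to compactly supported Lipschitz functions on $\RR^n$. If $P\subset\om$, take their supports in $\om\setminus\ov B$. Put $\Phi_a=\mathrm{id}+\sum_v(a_v-a_v^0)\theta_v$, where $a_v$ is the position of $v$. This suffices if $P\subset\om$.

If $P=\ov\om$, then $\Phi_a$ preserves $\der\om$, so each boundary facet stays in its own hyperplane. Replace $\theta_v$ by $(1-\chi)\theta_v$, where $\chi\in C_c^\infty(B')$ equals $1$ near $\ov B$. By \eqref{mod2} the images of the simplices do not change.

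The substitution $U=u\circ\Phi_a$, $V=v\circ\Phi_a$ turns $\int\CC_a\nabla u:\nabla v$ into
\begin{equation}\label{pull}
\int\widetilde\CC_a\big(\nabla U\,(D\Phi_a)^{-1}\big):\big(\nabla V\,(D\Phi_a)^{-1}\big)\det D\Phi_a ,
\end{equation}
where $\widetilde\CC_a$ takes the values listed in $a$ on the simplices of $a^0$. It leaves the elements of $X$ unchanged. The coefficients in \eqref{pull} are analytic functions of $a$, with values in $L^\infty$, in a full neighborhood of $a^0$. The form is coercive on $H^1_0$ there by \eqref{coer}. Its solution operator is therefore analytic.
\end{proof}

The next estimate shows that $\CC-\CB$ cannot concentrate near a set of codimension two.

\begin{prop}\label{morrey}
If $\CC,\CB$ satisfy \textbf{(A2)}, then
\[
\int_{B_r(x)}|\CC-\CB|\le Cr^{n-1}\|\CC-\CB\|_{L^1}\qquad\text{for all }x\in\RR^n,\ r>0,
\]
where $C$ depends only on the a priori data.
\end{prop}

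\begin{proof}
First let $f,\ov f$ be bounded functions on $\RR^n$, invariant under the dilations centered at $p$ and at $\ov p$ respectively. Put $h=f-\ov f$ and $e=\ov p-p$. We claim that, for every integer $k\ge1$ with $k|e|\le R/2$,
\begin{equation}\label{cone}
\int_{B_{R/2k}(p)}|h|\le(2^n+1)k^{1-n}\int_{B_R(p)}|h| .
\end{equation}
Take $p=0$. The two invariances give $h(y/k)=f(y)-\ov f(y-(k-1)e)$. Hence
\[
h(y/k)=h(y)+\sum_{i=0}^{k-2}g(y-ie),\qquad g(y)=\ov f(y)-\ov f(y-e)=h(y/2)-h(y).
\]
Integrating the absolute values over $B_{R/2}$ proves \eqref{cone}.

For the proposition we may assume $x\in P$ and $r<1$. Put
\[
\omega(s)=s^{1-n}\int_{B_s(x)}|\CC-\CB| .
\]
At most $2n+2$ of the values at $x$ of the nodal functions of the two meshes are nonzero. They divide $[r,1]$ into at most $2n+3$ intervals. It suffices to show that $\omega(\alpha)\le C\omega(\beta)$ for each such interval $[\alpha,\beta]$. This is clear if $\beta/\alpha$ is bounded, so let $\beta/\alpha$ be large.

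In the first mesh let $I=\{v:\theta_v(x)\ge\beta\}$. The remaining values $\theta_v(x)$ add up to at most $(n+1)\alpha<1$. Set
\[
p=\sum_{v\in I}\theta_v(x)\,v\Big/\sum_{v\in I}\theta_v(x).
\]
Then $|p-x|\le C_1\alpha$ with a fixed $C_1\ge1$. Also $\theta_v(p)\ge\beta$ for $v\in I$, and $\theta_v(p)=0$ for $v\notin I$.

For a small fixed $c_1\le1$, the functions $\theta_v$, $v\in I$, are positive on $P\cap B_{c_1\beta}(p)$. A simplex meeting this ball therefore has every $v\in I$ as a vertex. Its barycentric coordinates relative to these vertices are positive in the ball, and its other barycentric coordinates vanish at $p$. So within the ball the simplex is a cone with apex $p$. Thus $\CC$ agrees in $B_{c_1\beta}(p)$ with a function invariant under the dilations centered at $p$.

The second mesh gives a point $\ov p$ in the same way. Apply \eqref{cone} with $R=c_1\beta/2$ and $k=\lfloor R/(4C_1\alpha)\rfloor\ge c\beta/\alpha$. We have $B_\alpha(x)\subset B_{R/2k}(p)$ and $B_R(p)\subset B_\beta(x)\cap B_{c_1\beta}(\ov p)$. Hence $\omega(\alpha)\le C\omega(\beta)$.
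\end{proof}

\subsubsection{Biphase solutions}

We need the regularity of transmission problems at a flat interface, see \cite[Chapter 4]{McL} or \cite{LN}, in the following form.

\medskip
\noindent\textbf{(R)} Let $\MM_s$ be constant on $B_\rho^+$ and on $B_\rho^-$, coercive on $H_0^1(B_\rho)$, and smooth in a finite dimensional parameter $s$. Let $s\mapsto U_s\in H^1(B_\rho)$ be smooth, with $\dive(\MM_s\nabla U_s)=0$. Then the restrictions of $U_s$ to the two sides are smooth in $(s,x)$ for $x\in\ov{B^\pm_{\rho/2}}$. Each derivative of $\nabla U_s$ is bounded there, locally uniformly in $s$, by finitely many of the norms $\|\der_s^\alpha\nabla U_s\|_{L^2(B_\rho)}$.

\medskip
The dependence on $s$ follows by induction from the case without parameters, because $\der_s^\alpha U_s$ solves the same system with a source built from lower $s$-derivatives. We also use that solutions of elliptic systems with constant coefficients are real analytic.

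Let $\CC^\pm\in\cK$. Let $\ell(x')=b+q\cdot x'$, with norm $|\ell|=|b|+|q|$. Denote by $\CC^\ell$ the tensor equal to $\CC^+$ where $x_n>\ell(x')$ and to $\CC^-$ where $x_n<\ell(x')$. Let $\mathcal H$ be the space of $v\in H^1_{loc}(\RR^n)$ with $\nabla v\in L^2$, modulo constants. Test functions are dense in $\mathcal H$. By \eqref{coer}, for every matrix field $F\in L^2$ there is a unique $v^F\in\mathcal H$ with
\[
\int\CC^\ell\nabla v^F:\nabla\varphi=\int F:\nabla\varphi\qquad\text{for all }\varphi\in\mathcal H .
\]
Define the bounded symmetric form
\[
\Gamma[\CC^+,\CC^-,\ell](F,F')=\int F':\nabla v^F .
\]
Its kernel is the mixed second derivative of the biphase fundamental solution.

For fixed $F,F'\in\cD(\RR^n_+)$ this number is an analytic function of $(\CC^+,\CC^-,\ell)$ near $\ell=0$. To see this, change variables as in \eqref{pull} by $x\mapsto x+(1-\chi(x))\ell(x')e_n$, where $\chi\in C_c^\infty(\RR^n_+)$ equals $1$ near the supports of $F$ and $F'$.

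For a bilinear form $\beta$ on $\cD(\RR^n_+)$ we set
\begin{align*}
T_i\beta(F,F')&=\beta(\der_iF,F')+\beta(F,\der_iF'),\qquad i=1,\dots,n,\\
T_0\beta(F,F')&=\beta(x\cdot\nabla F,F')+\beta(F,x\cdot\nabla F')+n\beta(F,F').
\end{align*}

\begin{lem}\label{flat}
For fixed $\CC^+\in\cK$, the map $\CC^-\mapsto T_n\Gamma[\CC^+,\CC^-,0]$, from $\cK$ to forms on $\cD(\RR^n_+)$, is injective and has injective differential.
\end{lem}

\begin{proof}
Let $v^F,\ov v^F$ correspond to the lower tensors $\CC^-,\CB^-$. For an isotropic tensor $\MM$ put
\[
\beta(F,F')=\int_{\RR^n_-}\MM\nabla v^F:\nabla\ov v^{F'} .
\]
The difference of the two forms $\Gamma$ equals $\beta$ with $\MM=\CB^--\CC^-$. The differential in the direction $\MM$ equals $-\beta$ with $\CB^-=\CC^-$. So we must show that $T_n\beta=0$ implies $\MM=0$.

Let $F_s=F(\cdot-se_n)$. If $T_n\beta=0$, then $\beta(F_s,F_s')$ is constant for $s\ge0$. Let $v_0$ be the solution with source $F$ in the homogeneous medium $\CC^+$. The energy estimate for $v^{F_s}-v_0(\cdot-se_n)$ gives
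\[
\|\nabla v^{F_s}\|_{L^2(\RR^n_-)}\le C\|\nabla v_0\|_{L^2(\{x_n<-s\})}\to0\qquad(s\to\infty).
\]
Hence $\beta=0$.

Next let $v$ solve $\dive(\CC^-\nabla v)=0$ in $\RR^n_-$, with $\nabla v\in L^2(\RR^n_-)$. We show that $\nabla v$ is a limit in $L^2(\RR^n_-)$ of fields $\nabla v^F$ with $F\in\cD(\RR^n_+)$. Let $E\in L^2(\RR^n_-)$, extended by zero, be orthogonal to all these fields. By symmetry $\nabla v^E=0$ in $\RR^n_+$, so we may take $v^E=0$ there. Testing the equation of $v^E$ with the even extension of $v$ gives
\[
\int_{\RR^n_-}E:\nabla v=\int_{\RR^n_-}\CC^-\nabla v^E:\nabla v=0 .
\]
The last equality holds because $v$ is a solution and $v^E$ has zero trace. The cutoff at infinity is justified by $\|v^E\|_{L^2(B_R^-)}\le CR\|\nabla v^E\|_{L^2}$. This proves the approximation property.

Consequently $\int_{\RR^n_-}\MM\nabla v:\nabla\ov v=0$ for all finite energy solutions $v,\ov v$ for $\CC^-,\CB^-$. Let $h$ be the second $x_n$-derivative of the fundamental solution of the Laplacian with pole $e_n$. In case (C), the choice $v=\ov v=h$ gives $\MM=0$.

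In case (E), let $\lambda',\mu'$ be the moduli of $\MM$. The choice $v=\ov v=\nabla h$ gives $\mu'=0$. The moduli $\lambda,\mu$ of $\CC^-$ satisfy $\lambda+\mu>0$, and
\[
v=x_n\nabla h-\frac{\lambda+3\mu}{\lambda+\mu}\,h\,e_n
\]
is a finite energy solution with $\dive v=-\frac{2\mu}{\lambda+\mu}\der_nh$. Pairing it with the analogous $\ov v$ gives $\lambda'=0$.
\end{proof}

\begin{prop}\label{biphase}
Let $\CC_t^\pm,\CB_t^\pm\in\cK$ and $\ell_t,\ov\ell_t$ depend smoothly on $t\ge0$, with $\ell_0=\ov\ell_0=0$. Let $\Gamma_t,\ov\Gamma_t$ be the corresponding forms, and let $m\ge1$. Suppose that $\CC_t^+-\CB_t^+=O(t^m)$, and that $(\Gamma_t-\ov\Gamma_t)(F,F')=O(t^m)$ for each $F,F'\in\cD(\RR^n_+)$. Then
\begin{equation}\label{wall}
|\CC_t^--\CB_t^-|+|\CC_t^--\CC_t^+|\,|\ell_t-\ov\ell_t|=O(t^m).
\end{equation}
\end{prop}

\begin{proof}
We may replace $\CB_t^+$ by $\CC_t^+$. Lemma \ref{flat} gives $\CC_0^-=\CB_0^-$. By translation invariance, $T_n\Gamma[\CC^+,\CC^+,\ell]=0$ for all $\CC^+$ and $\ell$.

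Let $N(\CC^+,\CC^-,\ell)$ be the vector of the values of $T_n\Gamma[\CC^+,\CC^-,\ell]$ on finitely many pairs $(F,F')$. By Lemma \ref{flat} we can choose the pairs so that $\der N/\der\CC^-$ is injective at $(\CC_0^+,\CC_0^-,0)$, and so that $N\ne0$ at this point if $\CC_0^-\ne\CC_0^+$. For arguments near this point we then have
\begin{align}
|N(\CC^+,\CC^-,\ell)-N(\CC^+,\CB^-,\ell)|&\ge c|\CC^--\CB^-|,\label{n1}\\
|N(\CC^+,\CC^-,\ell)|&\ge c|\CC^--\CC^+|,\label{n2}\\
|N(\CC^+,\CC^-,\ell)-N(\CC^+,\CC^-,\ov\ell)|&\le C|\CC^--\CC^+|\,|\ell-\ov\ell|.\label{n3}
\end{align}
The last two are immediate if $\CC_0^-\neq\CC_0^+$. Otherwise they follow from \eqref{n1}, the smoothness of $N$ and the identity $N(\CC^+,\CC^+,\ell)=0$.

The form $\Gamma_t$ is invariant under translations parallel to its interface, and under the $L^2$-normalized dilations centered at $b_te_n$. Differentiating these invariances gives
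\[
(T_i+q_{t,i}T_n)\Gamma_t=0\quad(1\le i<n),\qquad(T_0-b_tT_n)\Gamma_t=0 .
\]
Subtract the same identities for $\ov\Gamma_t$ and use the hypothesis. This yields
\[
|\ell_t-\ov\ell_t|\,|N(\CC_t^+,\CC_t^-,\ell_t)|=O(t^m).
\]
By \eqref{n2}, the second term in \eqref{wall} is $O(t^m)$. By \eqref{n3} and the hypothesis,
\[
N(\CC_t^+,\CC_t^-,\ov\ell_t)-N(\CC_t^+,\CB_t^-,\ov\ell_t)=O(t^m).
\]
Now \eqref{n1} bounds the first term.
\end{proof}

\subsubsection{Analytic arcs and generic data}

We use two classical facts, see \cite{Lo,BM}. The ring of germs of real analytic functions at a point of $\RR^d$ is Noetherian. If $Z\subset\RR^d$ is semianalytic near a point $z_0$ of its closure, there is a real analytic curve $z(t)$, defined near $t=0$, with $z(0)=z_0$ and $z(t)\in Z$ for small $t>0$. The latter is the curve selection lemma.

We also need a standard dimension count.

\begin{lem}\label{generic}
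Let $D$ be a $C^1$ map from an open set $O\subset\RR^d$ to $\mathcal L(X,X^*)$. For almost every $\xi$ the following holds: if $\zeta\in O$ and $D(\zeta)\psi_\xi=0$, then $D(\zeta)$ has finite rank.
\end{lem}

\begin{proof}
For sets $I,I'$ of $d+1$ indices, let $O_{I,I'}$ be the open set where the matrix $(\langle D(\zeta)\psi_i,\psi_k\rangle)_{i\in I,k\in I'}$ is invertible. These countably many sets contain every $\zeta$ for which $D(\zeta)$ has infinite rank.

Fix $I,I'$. The set of those $\xi$ for which $D(\zeta)\psi_\xi=0$ for some $\zeta\in O_{I,I'}$ is $\sigma$-compact, hence measurable. Fix the coordinates $\xi_i$, $i\notin I$. The equations $\langle D(\zeta)\psi_\xi,\psi_k\rangle=0$, $k\in I'$, express $(\xi_i)_{i\in I}\in\RR^{d+1}$ as a $C^1$ function of $\zeta\in\RR^d$. The image of such a function is a null set. Fubini's theorem completes the proof.
\end{proof}

\section{Proof of the main result}

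Assume \textbf{(A3)}. Let $a(t),\ov a(t)$ be real analytic curves which lie in $\cA,\ov\cA$ for small $t\ge0$, and let $\CC_t,\CB_t$ be the corresponding tensors. By Lemma \ref{deform},
\begin{equation}\label{taylor}
\Lambda_{\CC_t}-\Lambda_{\CB_t}=\sum_{j\ge0}t^jD_j\quad\text{in }\mathcal L(X,X^*)
\end{equation}
for small $t\ge0$. Both theorems rest on the following statement.

\begin{prop}\label{arc}
Let $m\ge1$. If $D_0,\dots,D_{m-1}$ have finite rank, then
\[
\|\CC_t-\CB_t\|_{L^1}=O(t^m)\qquad\text{as }t\to0^+.
\]
\end{prop}

\begin{proof}
Put $\om_0=\om\cup B$. Consider the hyperplanes spanned by the facets of the two meshes at $t=0$. Let $\cW$ be their union, and let $\cE$ be the set of points lying on at least two distinct ones. We call the components of $\om_0\setminus\cW$ \emph{chambers}, and the points of $\cW\setminus\cE$ \emph{wall points}.

For each mesh at $t=0$, a chamber $Q$ lies in one simplex or outside $P$. So there are analytic curves $\CC_t^Q,\CB_t^Q$ of constant tensors which agree with $\CC_t,\CB_t$ on any compact subset of $Q$ when $t$ is small.

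At a wall point we use orthonormal coordinates in which the point is $0$ and its hyperplane is $\{x_n=0\}$. In each mesh at $t=0$, the point lies either in the relative interior of a facet or on no facet. Hence, in a fixed small ball, $\CC_t$ is a biphase tensor with analytic data $(\CC_t^+,\CC_t^-,\ell_t)$, where $\ell_0=0$. If the point lies on no facet we take $\ell_t=0$ and $\CC_t^+=\CC_t^-$. The same applies to $\CB_t$. We put $A_t(x)=x+\ell_t(x')e_n$.

For $F\in L^2(\om_0)$ let $u_t^F\in H_0^1(\om_0)$ solve $\dive(\CC_t\nabla u_t^F)=\dive F$, and set
\[
G_t(F,F')=\int F':\nabla u_t^F .
\]
Define $\ov u_t^F$ and $\ov G_t$ in the same way. Both forms are symmetric.

Let $\Phi_t$ be the map of Lemma \ref{deform} for $a^0=a(0)$ and $a=a(t)$. It preserves $\om_0$. Using cutoffs, we can replace it by the identity near a given compact subset of $\om_0\setminus\cW$, and by $A_t$ near a given wall point in $\om_0$. By \eqref{mod1} and \eqref{mod2}, the images of the simplices are unchanged for small $t$. Thus \eqref{pull} still applies. For $F\in\cD(\om_0\setminus\cW)$, and with $\Phi_t$ equal to the identity near the support of $F$, the map $t\mapsto u_t^F\circ\Phi_t\in H_0^1(\om_0)$ is therefore analytic. Interior regularity and \textbf{(R)} now give two facts.
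\begin{itemize}
\item[(a)] The function $u_t^F(x)$ is smooth in $(t,x)$ near $\{0\}\times(\om_0\setminus\cW)$.
\item[(b)] Near a wall point in $\om_0$ there are functions $u^\pm(t,x)$, smooth for small $t\ge0$ and for $x$ in a full ball, such that $u_t^F=u^\pm(t,\cdot)$ where $\pm(x_n-\ell_t(x'))>0$.
\end{itemize}
In (b) we have extended each side smoothly across the interface. The same facts hold for $\ov u_t^F$.

Let $w_j^F$ be the $j$-th Taylor coefficient in $t$ of $u_t^F-\ov u_t^F$. It is smooth in each chamber, up to the wall points in $\om_0$. The $j$-th Taylor coefficient of $G_t-\ov G_t$ is the symmetric form
\[
S_j(F,F')=\int F':\nabla w_j^F,\qquad F,F'\in\cD(\om_0\setminus\cW).
\]
We call a chamber $Q$ \emph{good} if $\CC_t^Q-\CB_t^Q=O(t^m)$ and $S_0,\dots,S_{m-1}$ have finite rank on $\cD(Q)\times\cD(Q)$. We shall prove that every chamber is good.

\medskip
\noindent\textbf{First step: propagation inside a chamber.}
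Say that $F\in\cD(\om_0\setminus\cW)$ is \emph{silent} in an open set $U$ if $\nabla w_j^F=0$ in $U$ for all $j<m$. We make two observations.

(i) Suppose that $\CC_t^Q-\CB_t^Q=O(t^m)$. If $F$ is silent in a nonempty open subset of $Q$, it is silent in $Q$. Indeed the sources cancel, so $\dive(\CC_t^Q\nabla(u_t^F-\ov u_t^F))=O(t^m)$ at each point of $Q$. Let $k<m$, and suppose that $\nabla w_j^F=0$ in $Q$ for $j<k$. Then $\dive(\CC_0^Q\nabla w_k^F)=0$. So $w_k^F$ is analytic, and $\nabla w_k^F=0$ in $Q$.

(ii) Suppose that every $F$ silent in $U$ is silent in $U'$. If the forms $S_j$, $j<m$, have finite rank on $\cD(U)\times\cD(U)$, they have finite rank on $\cD(U')\times\cD(U')$. Indeed, the fields in $\cD(U)$ which are silent in $U$ form a subspace of finite codimension. They are silent in $U'$, so the $S_j$ have finite rank on $\cD(U)\times\cD(U')$. By symmetry, the fields in $\cD(U')$ which are silent in $U$ form a subspace of finite codimension. These are silent in $U'$ as well.

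Now take a ball $U\subset B\setminus(\ov\om\cup\cW)$. For $F,F'\in\cD(U)$, identity \eqref{aless} gives
\[
(G_t-\ov G_t)(F,F')=\int_\om(\CB_t-\CC_t)\nabla u_t^F:\nabla\ov u_t^{F'}
=-\big\langle(\Lambda_{\CC_t}-\Lambda_{\CB_t})u_t^F|_{\der\om},\ov u_t^{F'}|_{\der\om}\big\rangle .
\]
Traces on $\der\om$ of functions in $H_0^1(\om_0)$ belong to $X$. The two traces above are analytic in $t$, because the maps of Lemma \ref{deform} leave them unchanged. By \eqref{taylor}, each $S_j$ with $j<m$ is a finite sum of forms of finite rank on $\cD(U)\times\cD(U)$. In the chamber containing $U$, both tensors equal $\CC_*$. This chamber is good by (i) and (ii).

\medskip
\noindent\textbf{Second step: blow-up at a wall point.}
Let $0\in\om_0$ be a wall point. Suppose that a small half ball $B_\rho^+$ lies in a good chamber $Q$, and let $Q'$ be the chamber containing $B_\rho^-$. We prove \eqref{wall}.

Fix $F,F'\in\cD(\RR^n_+)$, and put $F_r=r^{-n/2}F(\cdot/r)$ and $F'_r=r^{-n/2}F'(\cdot/r)$. Their $L^1$ norms are $O(r^{n/2})$. Let $j<m$. Since $S_j$ is symmetric and of finite rank on $\cD(Q)$, there are finitely many $F^i\in\cD(Q)$ and numbers $c_{ik}$ such that
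\[
S_j(E,E')=\sum_{i,k}c_{ik}S_j(F^i,E)S_j(F^k,E'),\qquad E,E'\in\cD(Q).
\]
By (b), each $\nabla w_j^{F^i}$ is bounded in $Q$ near $0$. Hence
\begin{equation}\label{s1}
S_j(F_r,F_r')=O(r^n)\qquad(r\to0).
\end{equation}

Next let $\Gamma_t=\Gamma[\CC_t^+,\CC_t^-,\ell_t]$. We claim that, for every $j$,
\begin{equation}\label{s2}
\der_t^j(G_t-\Gamma_t)(F_r,F_r')\big|_{t=0}=O(r^n).
\end{equation}
Shrink $\rho$ and choose $\Phi_t=A_t$ in $B_\rho$. Pull back the problem in $\om_0$ by $\Phi_t$, and the biphase problem in $\RR^n$ by $A_t$. The two new systems have the same coefficients in $B_\rho$, and these are constant on each half ball. For $E\in L^2(B_\rho)$ solve both systems with source $\dive E$. Let $K_tE\in L^2(B_\rho)$ be the gradient of the difference of the two solutions. The operator $K_t$ is symmetric and analytic in $t$, and $K_tE$ is the gradient of a solution of the homogeneous system in $B_\rho$.

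By \textbf{(R)} we can write
\[
(K_tE)(y)=\int_{B_\rho}k_t(y,z)E(z)\,dz,\qquad y\in\ov{B^+_{\rho/2}},
\]
where $(t,y)\mapsto k_t(y,\cdot)\in L^2(B_\rho)$ is smooth. For $E'\in\cD(B_{\rho/2}^+)$, symmetry gives $\int k_t(y,\cdot)^TE'(y)\,dy=K_tE'$. Letting $E'$ tend to a point mass, we see that each row of $k_t(y,\cdot)$ is an $L^2$ limit of gradients of solutions. It is therefore itself the gradient of a solution. A second application of \textbf{(R)}, with parameter $(t,y)$, shows that $k_t(y,z)$ is smooth in $(t,y,z)$ for $y,z\in\ov{B^+_{\rho/2}}$.

For fixed small $r$ and small $t$, the number $(G_t-\Gamma_t)(F_r,F_r')$ is the integral of $F'_r(y)\otimes F_r(z)$ against $k_t(A_t^{-1}y,A_t^{-1}z)$, composed with the constant matrices $(DA_t)^{-1}$. The $t$-derivatives of this kernel at $t=0$ are bounded independently of $r$. This proves \eqref{s2}. The same estimate holds for $\ov G_t-\ov\Gamma_t$.

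By scaling,
\[
\Gamma_t(F_r,F_r')=\Gamma[\CC_t^+,\CC_t^-,\,b_t/r+q_t\cdot x'](F,F').
\]
Since $b_0=0$, each Taylor coefficient in $t$ of this expression is a polynomial in $1/r$. So the $j$-th Taylor coefficient of $(\Gamma_t-\ov\Gamma_t)(F_r,F_r')$ is a polynomial in $1/r$. For $j<m$ it tends to zero as $r\to0$, by \eqref{s1} and \eqref{s2}. It therefore vanishes identically. Taking $r=1$ we obtain
\[
(\Gamma_t-\ov\Gamma_t)(F,F')=O(t^m).
\]
Proposition \ref{biphase} now gives \eqref{wall}. In particular $\CC_t^{Q'}-\CB_t^{Q'}=O(t^m)$.

\medskip
\noindent\textbf{Third step: crossing the wall.}
In the same setting, let $F$ be silent in $Q$. We show that $F$ is silent in $Q'$. By observation (ii), this will prove that $Q'$ is good. Some care is needed, because \eqref{wall} does not say that the two interfaces are $O(t^m)$ apart.

Let $u^\pm,\ov u^\pm$ be as in (b), and put $w^\pm=u^\pm-\ov u^\pm$. After adding the same polynomial in $t$ to $\ov u^+$ and $\ov u^-$, the first $m$ Taylor coefficients of $w^+$ vanish for $x_n>0$. They then vanish to infinite order at $x_n=0$. Hence
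\begin{equation}\label{wplus}
|w^+|+|\nabla w^+|=O(t^m)\qquad\text{for }|x_n|\le Ct .
\end{equation}
This region contains the interfaces $H_t=\{x_n=\ell_t(x')\}$ and $\ov H_t=\{x_n=\ov\ell_t(x')\}$ near $0$. Their normals are $\nu=(-q_t,1)$ and $\ov\nu=(-\ov q_t,1)$. Set
\[
\JJ=\CC_t^--\CC_t^+,\qquad d=u^--u^+,\qquad
\sigma=\CC_t^-\nabla u^--\CC_t^+\nabla u^+=\CC_t^-\nabla d+\JJ\nabla u^+ .
\]

The transmission conditions say that $d=0$ and $\sigma\nu=0$ on $H_t$. Moreover, $\dive\sigma$ vanishes to infinite order on $H_t$, because each of the terms $\dive(\CC_t^\pm\nabla u^\pm)$ vanishes on one side of it. The map $e\mapsto(\CC_t^-(e\otimes\nu))\nu$ is invertible. So these relations determine the normal derivatives of $d$ on $H_t$ one after another, as linear expressions in the derivatives of $\JJ\nabla u^+$. Every $x$-derivative of $d$ and of $\sigma$ is therefore $O(|\JJ|)$ on $H_t$.

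Apply Taylor's formula in $x_n$ with remainder of order $m$. Since $|\ell_t-\ov\ell_t|=O(t)$, estimate \eqref{wall} gives
\[
|d|+|\sigma\ov\nu|\le C|\JJ|\,|\ell_t-\ov\ell_t|+Ct^m=O(t^m)\qquad\text{on }\ov H_t .
\]
The functions $\ov u^\pm$ satisfy their own transmission conditions on $\ov H_t$. Subtract these, and use \eqref{wplus} and $\CC_t^\pm-\CB_t^\pm=O(t^m)$. We find
\begin{equation}\label{cauchy}
|w^-|+|(\CC_t^-\nabla w^-)\ov\nu|=O(t^m)\qquad\text{on }\ov H_t .
\end{equation}

Let $w_j^-$ be the Taylor coefficients of $w^-$. Let $k<m$, and suppose that $w_j^-=0$ in a small lower half ball for $j<k$. Then $\dive(\CC_0^-\nabla w_k^-)=0$ in that half ball. As in \eqref{wplus}, we have $w^-=t^kw_k^-+O(t^{k+1})$ for $|x_n|\le Ct$, together with first derivatives. Divide \eqref{cauchy} by $t^k$ and let $t\to0$. This shows that $w_k^-$ has zero trace and zero traction on $\{x_n=0\}$. Its extension by zero to the upper half ball solves the system with constant tensor $\CC_0^-$. The extension is thus analytic, and so it vanishes.

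By induction, $F$ is silent in the lower half ball. By observation (i), it is silent in $Q'$.

\medskip
\noindent\textbf{Fourth step: the $L^1$ estimate.}
The set $\cE$ is a finite union of affine subspaces of codimension at least two, so $\om_0\setminus\cE$ is connected. Any two chambers are therefore joined by a chain of chambers adjacent at wall points in $\om_0$. By the first three steps every chamber is good, and \eqref{wall} holds at every wall point in $\om_0$.

Each point of $P\setminus\cE$ now has a neighborhood on which the integral of $|\CC_t-\CB_t|$ is $O(t^m)$. This is clear inside a chamber. Near a wall point the integral is at most
\[
C\big(|\CC_t^+-\CB_t^+|+|\CC_t^--\CB_t^-|+|\CC_t^--\CC_t^+|\,|\ell_t-\ov\ell_t|\big).
\]
If the wall point is in $\om_0$, we use \eqref{wall}. Otherwise it lies on $\der P$. Then $\ell_t=\ov\ell_t=0$, one half ball lies in a chamber, and both tensors equal $\CC_*$ on the other half ball.

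The set $\{x\in P:\dist(x,\cE)<\eta\}$ is covered by $C\eta^{2-n}$ balls of radius $\eta$. By Proposition \ref{morrey}, it contributes at most $C\eta\|\CC_t-\CB_t\|_{L^1}$ to the $L^1$ norm, with $C$ independent of $t$. Fix $\eta$ with $C\eta\le1/2$. The rest of $P$ is a compact subset of $P\setminus\cE$, and contributes $O(t^m)$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
It suffices to treat one pair of combinatorial types. Write $z=(a,\ov a)$. By Lemmas \ref{compact} and \ref{deform}, the set $\cA\times\ov\cA$ is covered by finitely many open sets on each of which $\Lambda_{\CC_a}-\Lambda_{\CB_{\ov a}}$ extends to an analytic map $D(z)\in\mathcal L(X,X^*)$.

For each of these maps and each $j\ge0$, the $j$-th Taylor coefficient of
\[
t\mapsto D(z_0+z_1t+\dots+z_jt^j)
\]
is a smooth function of $\zeta=(z_0,\dots,z_j)$. Apply Lemma \ref{generic} to these countably many functions. For almost every $\xi$ we obtain the following property, for all the arcs considered in \eqref{taylor} and all $j$:
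\begin{equation}\label{gen}
D_j\psi_\xi=0\quad\Longrightarrow\quad D_j\text{ has finite rank}.
\end{equation}

Fix such a $\xi$ and a point $z_0\in\cA\times\ov\cA$. Put $g_i(z)=\langle D(z)\psi_\xi,\psi_i\rangle$. By the Noetherian property there is $M$ such that the germs of $g_1,\dots,g_M$ at $z_0$ generate the same ideal as the germs of all the $g_i$. We claim that
\begin{equation}\label{local}
\delta(z)^2\le C\sum_{i\le M}g_i(z)^2\qquad\text{for }z\in\cA\times\ov\cA\text{ near }z_0 .
\end{equation}

Suppose not. Then $(z_0,0,\delta(z_0))$ lies in the closure of
\[
Z=\Big\{(z,s,d):\ z\in\cA\times\ov\cA,\ \ d=\delta(z),\ \ \sum_{i\le M}g_i(z)^2<s\,d^2\Big\}.
\]
By Lemma \ref{compact}, $Z$ is semianalytic near this point. The curve selection lemma gives an analytic curve $(z(t),s(t),d(t))$ which starts there and lies in $Z$ for small $t>0$. Since $d(t)>0$ for $t>0$, there are an integer $k\ge0$ and $c>0$ with
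\[
\delta(z(t))=d(t)=ct^k+O(t^{k+1}).
\]

Because $s(0)=0$, the analytic functions $g_i(z(t))$, $i\le M$, are $o(t^k)$, and hence $O(t^{k+1})$. By the choice of $M$, the same is true for every $i$. The $\psi_i$ have dense span, so $D_j\psi_\xi=0$ for $j\le k$. By \eqref{gen}, the operators $D_0,\dots,D_k$ have finite rank. Proposition \ref{arc} gives $\delta(z(t))=O(t^{k+1})$, a contradiction.

This proves \eqref{local}. Finitely many of these neighborhoods cover the compact set $\cA\times\ov\cA$, and \eqref{single} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The right hand side of \eqref{single} is at most $C\|\Lambda_\CC-\Lambda_{\CB}\|_\star$. If $P\subset\om$, then \textbf{(A3)} holds for every small ball $B'$ centered on $\Sigma$, and we are done.

Let $P=\ov\om$, and define $\cA,\ov\cA$ without \textbf{(A3)}. Given a pair of meshes, choose a point of $\Sigma$ in the relative interior of a boundary facet of both. A small closed ball about this point meets only one simplex of each mesh, and this remains true for nearby pairs. So \textbf{(A3)} holds, with one ball $B'$, in a neighborhood of the given pair. By compactness, finitely many balls serve for all pairs. Apply Theorem \ref{thmB} to each of them.
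\end{proof}

\begin{proof}[Proof of Corollary \ref{corH}]
Let $d=\min\{1,\dist(x,\mathcal J(\CB))\}$, and suppose $d>0$. Since $\om$ is Lipschitz, any two points of $\om\cap B_{cd}(x)$ are joined by a path in $\om\cap B_d(x)$. Between interior points of cells, the path can be chosen to avoid the faces of codimension two. Hence $\CB$ is constant almost everywhere in $\om\cap B_{cd}(x)$.

The tensor $\CC$ takes two values differing by $\JJ$ on subsets of $\om\cap B_{cd}(x)$ of measure at least $cd^n$ each. These subsets lie in the two simplices adjacent to the facet, or in one simplex and in $\om\setminus P$. By Proposition \ref{morrey},
\[
c|\JJ|d^n\le\int_{B_d(x)}|\CC-\CB|\le Cd^{n-1}\|\CC-\CB\|_{L^1}\le Cd^{n-1}\varepsilon .
\]
This is the first assertion. Exchanging $\CC$ and $\CB$, and using that $\om$ is bounded, gives the second.
\end{proof}

\end{document}
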